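\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\sfN}{\mathsf N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cE}{\mathscr E}
\newcommand{\Dens}{\mathfrak P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
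\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Gradient flows with arbitrary critical points]{Gradient flows for a given functional with arbitrary critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When does a smooth Riemannian metric turn a given vector field $X$ into a given co-vector field $Y$? Brooks and Maas answered this for fields that are non-degenerate and real analytic at their zeroes. We give necessary and sufficient conditions for arbitrary smooth fields, in terms of an iterated refinement of the formal solutions. No fixed finite number of refinements suffices, and none is needed when $Y$ is analytic. We also show that the first-order conditions of Brooks and Maas are sufficient for every $X$ exactly when $Y$ is of Morse--Bott type. As an application, we characterise the entropic gradient flows among Lindblad equations with a faithful stationary state, without assuming ergodicity.
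\end{abstract}

\maketitle

\section{Introduction}

We study the following problem, posed by Brooks and Maas \cite{BM}:
\begin{quote}
\emph{Given a smooth vector field $X^\alpha$ and a smooth co-vector field $Y_\beta$ on a manifold $M$, decide whether $Y_\beta=g_{\alpha\beta}X^\alpha$ for some smooth Riemannian metric $g_{\alpha\beta}$.}
\end{quote}
We call such a metric \emph{compatible}. The zeroes of $Y$ are called \emph{critical points}, and they form a set $\sfN_Y$. Evaluating the equation and its first derivative gives three necessary conditions:
\begin{enumerate}[$(i)$]
\item $X^\alpha Y_\alpha>0$ on $M\setminus\sfN_Y$;
\item $X^\alpha=0$ on $\sfN_Y$;
\item each $m\in\sfN_Y$ carries a scalar product $\bar g$ with $\nabla_\alpha Y_\gamma|_m=\bar g_{\beta\gamma}\nabla_\alpha X^\beta|_m$.
\end{enumerate}
The connection $\nabla$ plays no role here. By \cite[Theorem 1.1]{BM}, these conditions are sufficient if, at every critical point, $\nabla Y$ is non-degenerate and both fields are real analytic in some chart.

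We remove both hypotheses. Conditions $(i)$--$(iii)$ are then no longer sufficient, and we replace them as follows. In a chart, let $\cH_0(x)$ be the set of symmetric formal power series at $x$ that solve $X^\alpha=g^{\alpha\beta}Y_\beta$. Discard each series that cannot be matched, in the sense of Taylor's theorem, with series at finitely many nearby points. Repeating this \emph{refinement} gives decreasing sets $\cH_\tau(x)$ indexed by the ordinals; see Definition \ref{def:refinement}.

\begin{theorem}[Main result]\label{thm:intro}
Let $X^\alpha$ and $Y_\beta$ be arbitrary smooth fields on $M$. The sets $\cH_\tau(x)$ are constant from a countable ordinal $\vartheta$ on, which depends only on $\dim M$. A smooth compatible metric exists if and only if $(i)$ holds and, for each $m\in\sfN_Y$, some element of $\cH_\vartheta(m)$ has a positive definite constant term.
\end{theorem}

Three further results show when the criterion simplifies and when it does not.
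\begin{itemize}
\item Conditions $(i)$--$(iii)$ are sufficient for every $X$ \emph{if and only if} $Y$ is of Morse--Bott type (Theorem \ref{thm:MB}). This is the exact range of validity of the criterion in \cite{BM}.
\item If $Y$ is real analytic, however degenerate, then $\cH_\vartheta$ may be replaced by $\cH_0$. At a critical point of finite multiplicity $\mu$ it suffices to solve the equation to order $2\mu-1$, and this order is sharp (Theorem \ref{thm:pointwise}).
\item Already in the plane, $\vartheta$ cannot be finite. Moreover, there may be compatible metrics of class $C^k$ for every $k$ but no smooth one (Theorem \ref{thm:example}).
\end{itemize}

We outline the proof of Theorem \ref{thm:intro}. As in \cite{BM}, a partition of unity reduces the problem to a neighbourhood of a critical point. To bound the length of the refinement, we attach to each set of formal solutions an ordinal which is monotone and semicontinuous. Once nothing more is discarded, a theorem of Fefferman and Luli \cite{FL} provides solutions of class $C^k$ for each $k$. The key point is that, at this final stage, the solutions of class $C^{k+1}$ are dense among those of class $C^k$. Successive approximation then produces a smooth solution.

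\subsection*{Application to gradient structures}

For $Y=\mathrm df$, the problem asks whether $\dot u=-X(u)$ is a gradient flow of $f$. Degenerate critical points are unavoidable when the equilibria are not isolated, as in the following setting.

\subsubsection*{Quantum Markov semigroups}

Let $\cL$ generate a semigroup of unital completely positive maps on a finite-dimensional $C^*$-algebra $\cA$, and let $\cL^\dagger$ be its adjoint for the pairing $\Tr[A^*B]$. Let $\Dens_+$ be the manifold of invertible density matrices, and suppose that $\cL^\dagger\sigma=0$ for at least one $\sigma\in\Dens_+$. One says that \textsc{bkm}-, respectively \textsc{gns}-\emph{detailed balance} holds at $\sigma$ if $\cL$ is selfadjoint for
\[
\int_0^1\Tr[\sigma^{1-s}A^*\sigma^sB]\,\mathrm ds,\qquad\text{respectively}\qquad \Tr[\sigma A^*B].
\]
Suppose first that the semigroup is \emph{ergodic}, that is, $\sigma$ is the only stationary state. Under \textsc{gns}-detailed balance, the Lindblad equation $\dot\rho=\cL^\dagger\rho$ is a gradient flow of $H_\sigma(\rho)=\Tr[\rho(\log\rho-\log\sigma)]$ \cite{CM17,MM}. The weaker \textsc{bkm} condition is necessary \cite{CM20} and sufficient \cite{BM} for this.

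Without ergodicity, $\mathrm dH_\sigma$ does not vanish at the other stationary states, so $H_\sigma$ has to be replaced. We use
\[
f(\rho):=H_{\cE\rho}(\rho),\qquad \cE:=\lim_{t\to\infty}\frac1t\int_0^t e^{s\cL^\dagger}\,\mathrm ds,
\]
which equals $H_\sigma$ in the ergodic case.

\begin{theorem}\label{thm:QMS}
The Lindblad equation is the gradient flow of $f$ for a smooth metric on $\Dens_+$ if and only if \textsc{bkm}-detailed balance holds at every stationary state in $\Dens_+$.

If $\cL$ is ergodic, then the extension $\mathrm{id}\otimes\cL$ to $\mathbb M_2(\mathbb C)\otimes\cA$ has such a gradient structure if and only if $\cL$ satisfies \textsc{gns}-detailed balance.
\end{theorem}

Thus the \textsc{gns} condition becomes necessary as soon as an idle qubit is added to the system.

\subsection*{Structure of the paper}

The results are stated in Section \ref{sec:results}. Section \ref{sec:proof} reduces the main result to a local statement, which is proved in Section \ref{sec:critical}. The explicit criteria are derived in Section \ref{sec:explicit}, the planar examples are built in Section \ref{sec:example}, and Section \ref{sec:QMS} treats quantum Markov semigroups.

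\section{Main results}\label{sec:results}

Let $n=\dim M$. We solve for the inverse metric $G=(g^{\alpha\beta})$. In a chart $\Omega\subseteq\R^n$ the equation reads
\begin{equation}\label{eq:main}
GY=X,
\end{equation}
where $G$ takes values in the symmetric $n\times n$ matrices. We identify these with $\R^D$, $D=n(n+1)/2$. A \emph{solution} of \eqref{eq:main} is always symmetric, but need not be positive.

Put $\cF=\R[[\xi_1,\dots,\xi_n]]^D$, a module over the ring of formal power series, and let $\pi_k$ denote truncation after degree $k$. We write $J_xF\in\cF$ for the Taylor series of $F$ at $x$, and $J^k_xF\in\pi_k\cF$ for its $k$-jet. A \emph{bundle} is a family $\cH=(\cH(x))_{x\in\Omega}$ in which each $\cH(x)$ is empty or a coset of a submodule of $\cF$. A \emph{section} over an open set is a smooth $F$ with $J_xF\in\cH(x)$ throughout that set. For $k\ge1$, let $k^\#$ be the integer in Theorem \ref{thm:FL} below; it depends only on $k$, $n$ and $D$.

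\begin{definition}[Refinement]\label{def:refinement}
A series $P_0\in\cH(x_0)$ \emph{passes the test of order $k$} if for each $\eps>0$ there is $\delta>0$ with the following property. For any distinct points $x_1,\dots,x_r$ with $r\le k^\#$ and $0<|x_i-x_0|<\delta$, there are $P_i\in\cH(x_i)$ such that the polynomials $p_i(y)=(\pi_kP_i)(y-x_i)$ satisfy
\begin{equation}\label{eq:test}
|\partial^\kappa(p_i-p_j)(x_j)|\le\eps|x_i-x_j|^{k-|\kappa|}\qquad(|\kappa|\le k,\quad 0\le i,j\le r,\quad i\neq j).
\end{equation}
The \emph{refinement} $\cH'(x_0)$ consists of the elements of $\cH(x_0)$ that pass the tests of all orders $k\geq1$. Given a bundle $\cH_0$, we put $\cH_{\tau+1}=(\cH_\tau)'$, and $\cH_\tau(x)=\bigcap_{\tau'<\tau}\cH_{\tau'}(x)$ for limit ordinals $\tau$.
\end{definition}

For fixed $k$ this is the Glaeser refinement of \cite{Gl,Fe,FL}. For fixed points, \eqref{eq:test} is a finite system of linear inequalities on a finite-dimensional affine space. The bundle attached to $X$ and $Y$ is
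\begin{equation}\label{eq:H0}
\cH_0(x):=\{P\in\cF: P\,J_xY=J_xX\},
\end{equation}
and its sections are the smooth solutions of \eqref{eq:main}. We call $P\in\cF$ \emph{positive} if the matrix $P(0)$ is positive definite.

\begin{theorem}[Main result]\label{thm:main}
There is a countable ordinal $\vartheta=\vartheta(n)$ such that the following holds for all smooth $X^\alpha$ and $Y_\beta$. In any chart, $\cH_\tau=\cH_\vartheta$ for all $\tau\ge\vartheta$, and $\cH_\vartheta(x)$ is the set of Taylor series of smooth solutions of \eqref{eq:main} near $x$. A smooth compatible metric exists on $M$ if and only if $(i)$ holds and $\cH_\vartheta(m)$ contains a positive element for every $m\in\sfN_Y$.
\end{theorem}

In particular, the criterion does not depend on the charts.

\begin{remark}
Any general criterion has to decide membership in ideals of smooth functions. Indeed, let $a:\Omega\to\R^{n-1}$ and $b:\Omega\to\R$ be smooth, and put $Y=(a,0)$ and $X=(a,b)$. The last row of \eqref{eq:main} forces $b=u\cdot a$ for some smooth $u$. Conversely, such a $u$ gives the positive definite solution $\left[\begin{smallmatrix}\Id&u\\u^\intercal&1+|u|^2\end{smallmatrix}\right]$.
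\end{remark}

We turn to explicit criteria. We say that $Y$ is \emph{of Morse--Bott type} if $\sfN_Y$ is a submanifold, whose components may have different dimensions, and $T_m\sfN_Y=\{v:\nabla_vY|_m=0\}$ for all $m\in\sfN_Y$.

\begin{theorem}[Range of the first-order criterion]\label{thm:MB}
For a smooth co-vector field $Y$ the following are equivalent:
\begin{enumerate}[(1)]
\item $Y$ is of Morse--Bott type.
\item Every smooth $X$ satisfying $(i)$--$(iii)$ admits a smooth compatible metric.
\item Every smooth $X$ satisfying $(i)$--$(iii)$ admits a continuous compatible metric.
\end{enumerate}
\end{theorem}

The \emph{multiplicity} of a critical point $m$ is $\mu(m)=\dim\R[[\xi]]/(J_mY_1,\dots,J_mY_n)$. It equals $1$ exactly when $m$ is non-degenerate.

\begin{theorem}[Pointwise criteria]\label{thm:pointwise}
Let $X$ and $Y$ be smooth fields satisfying $(i)$.
\begin{enumerate}[(a)]
\item Suppose that $Y$ is real analytic in some chart around each critical point. Then a smooth compatible metric exists if and only if $\cH_0(m)$ contains a positive element for every $m\in\sfN_Y$.
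\item Suppose that all critical points have finite multiplicity. Then a smooth compatible metric exists if and only if, in a chart around each $m\in\sfN_Y$, there is a symmetric matrix polynomial $G$ with $G(m)>0$ and $X-GY=O(|x-m|^{2\mu(m)})$. For no $\mu\geq1$ can the exponent $2\mu$ be lowered, even if $Y$ is exact.
\end{enumerate}
\end{theorem}

In the gradient case, Theorem \ref{thm:MB} takes the following form.

\begin{corollary}[Gradient case]\label{cor:gradient}
Let $f$ be a smooth function such that $Y=\mathrm df$ is of Morse--Bott type, and let $X$ be smooth. At a critical point $m$, write $h$ for the Hessian of $f$ and $\Lambda v=\nabla_vX|_m$. Then $X$ is the gradient of $f$ for a smooth metric if and only if $(i)$ and $(ii)$ hold and, at each $m\in\sfN_Y$, the form $h(\Lambda\cdot,\cdot)$ is a scalar product on $T_mM/T_m\sfN_Y$.
\end{corollary}

\begin{proof}
Regard $h$ as a map $T_mM\to T_m^*M$. Condition $(iii)$ says that $\Lambda=\bar Gh$ for a scalar product $\bar G$ on $T^*_mM$. In that case $h(\Lambda v,w)=\bar G(hv,hw)$, which is a scalar product on the quotient by $\ker h=T_m\sfN_Y$.

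Conversely, $\Lambda$ vanishes on $\ker h$ by $(ii)$, so $\Lambda=Ah$ for a linear map $A:\ran h\to T_mM$. In a basis of $T^*_mM$ adapted to $\ran h$ we have $A=\left[\begin{smallmatrix}A_1\\A_2\end{smallmatrix}\right]$, and $A_1$ is symmetric and positive definite by hypothesis. For large $c$, the matrix
\begin{equation}\label{eq:block}
\begin{bmatrix}A_1&A_2^\intercal\\A_2&c\,\Id\end{bmatrix}
\end{equation}
is positive definite and extends $A$. Hence $(iii)$ holds, and Theorem \ref{thm:MB} applies.
\end{proof}

B\'arta, Chill and Fa\v{s}angov\'a \cite{BCF} constructed compatible metrics away from the critical points in the gradient case, and B\'il\'y \cite{Bi} obtained a continuous extension under condition $(iii)$. For non-degenerate fields of class $C^{k+1}$, a metric of class $C^k$ is constructed in \cite[Theorem 2.6]{BM}. At transverse zeroes, Cardona and Kepplinger \cite{CK} obtain smooth metrics by means of Borel's lemma in their work on curl eigenforms.

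For positive but \emph{non-symmetric} tensors, Cieliebak \cite{Ci} treats Morse and embryonic critical points, and the Morse--Bott case is noted in \cite{AEN}. The note \cite{Ci} also contains an example, due to Eliashberg, in which ideal membership is the obstruction.

For each fixed finite $k$, linear systems such as \eqref{eq:main} can be decided in the class $C^k$ by finitely many Glaeser refinements \cite{Fe,FL}. The next result shows that these criteria, even taken together, do not decide the smooth problem. For the extension of functions from closed sets, a gap between $C^\infty$ and all finite $k$ was found by Paw\l ucki \cite{Pa}.

\begin{theorem}[No finite number of refinements suffices]\label{thm:example}
For each integer $\ell\ge1$ there are smooth fields $X$ and $Y$ on $\R^2$ such that:
\begin{enumerate}[(a)]
\item there is no smooth compatible metric;
\item there is a compatible metric of class $C^k$ for every $k\in\N$;
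\item $\cH_\ell(x)$ contains a positive element for every $x\in\R^2$.
\end{enumerate}
\end{theorem}

We do not determine the least possible value of $\vartheta$.

\section{Proof of the main result}\label{sec:proof}

We need two local statements. The first is known \cite{BCF,BM}.

\begin{lemma}[Non-critical points]\label{lem:noncrit}
On the subset of a chart where $X\cdot Y>0$, equation \eqref{eq:main} has a smooth positive definite solution.
\end{lemma}

\begin{proof}
Take $G=(X\cdot Y)^{-1}X\otimes X+\Id-|Y|^{-2}Y\otimes Y$. Then $GY=X$ and $G\ge0$. If $v\cdot Gv=0$, then $v$ is parallel to $Y$ and orthogonal to $X$, so $v=0$.
\end{proof}

The second holds for arbitrary bundles. It therefore applies to any linear system with smooth coefficients, and to the extension of functions from closed sets. To our knowledge, this $C^\infty$ counterpart of the theorems in \cite{Fe,FL} is new.

\begin{theorem}[Local sections]\label{thm:bundle}
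For all $n,D\geq 1$ there is a countable ordinal $\vartheta$ such that every bundle $\cH_0$ satisfies $\cH_\tau=\cH_\vartheta$ for all $\tau\ge\vartheta$. Moreover, $\cH_\vartheta(x)$ is the set of Taylor series at $x$ of the sections of $\cH_0$ defined near $x$.
\end{theorem}

The proof is given in Section \ref{sec:critical}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions about $\cH_\vartheta$ are Theorem \ref{thm:bundle} for the bundle \eqref{eq:H0}. If $g$ is a smooth compatible metric, then $(i)$ holds and $J_m(g^{-1})$ is a positive element of $\cH_\vartheta(m)$.

Conversely, a positive element of $\cH_\vartheta(m)$ is the Taylor series of a smooth solution, and this solution is positive definite near $m$. Together with Lemma \ref{lem:noncrit}, we obtain an open cover of $M$ by sets carrying smooth positive definite solutions $G_j$. For a subordinate partition of unity $(\chi_j)$, the tensor $G=\sum_j\chi_jG_j$ is smooth and positive definite, and $GY=X$. Its inverse is the required metric.
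\end{proof}

We use this gluing argument, which also works in the class $C^k$, without further comment.

\section{Local solutions around critical points}\label{sec:critical}

\subsection{Tools}

We use two results from the literature. The test of order $k$ involves only $k$-jets, so it makes sense for families of subsets of $\pi_k\cF$ over a closed cube, with all test points taken in the cube.

\begin{theorem}[Fefferman--Luli \cite{FL}; see \cite{Fe} for $D=1$]\label{thm:FL}
For all $k,n,D\ge1$ there is an integer $k^\#\geq1$ with the following properties. Let $Q\subset\R^n$ be a closed cube, and for $x\in Q$ let $A(x)$ be empty or a coset of a submodule of $\pi_k\cF$.
\begin{enumerate}[(a)]
\item The set of elements of $A(x)$ that pass the test of order $k$ is empty or a coset of a submodule.
\item If every $A(x)$ is non-empty and all its elements pass the test, then there is $F\in C^k(\R^n,\R^D)$ with $J_x^kF\in A(x)$ for all $x\in Q$.
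\end{enumerate}
\end{theorem}

Spaces of functions on open sets carry the topology of locally uniform convergence of derivatives.

\begin{theorem}[Whitney's spectral theorem \cite{Wh}, {\cite[Chapter II]{Ma}}]\label{thm:Whitney}
Let $U\subseteq\R^n$ be open, let $1\le k\le\infty$, and let $\mathcal N$ be a closed $C^k(U)$-submodule of $C^k(U,\R^D)$. A function $F\in C^k(U,\R^D)$ belongs to $\mathcal N$ provided that $J^j_xF\in J_x^j\mathcal N$ for all $x\in U$ and all finite $j\le k$.
\end{theorem}

A non-empty intersection of cosets of submodules is again such a coset. Hence Theorem \ref{thm:FL}(a) shows that all $\cH_\tau$ are bundles. We record three further facts.
\begin{enumerate}[(F1)]
\item If $\pi_kP\in\pi_k\cH(x)$ for all $k$, then $P\in\cH(x)$. This is Krull's intersection theorem.
\item If $\cH_\tau=\cH_{\tau+1}$ on an open set, then $\cH_{\tau'}=\cH_\tau$ on that set for all $\tau'\ge\tau$. Indeed, the tests are local.
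\item Let $P\in\cH(x)$. Suppose that for each $k$ there is a $C^k$ function $F$ near $x$ with $J^k_xF=\pi_kP$ and $J^k_yF\in\pi_k\cH(y)$ for $y\ne x$. Then $P\in\cH'(x)$, by Taylor's theorem.
\end{enumerate}
By (F3) and transfinite induction, a local section of $\cH_0$ is a section of every $\cH_\tau$.

\subsection{Termination of the refinement}

For a fixed order $k$, termination follows from a dimension count that goes back to Glaeser \cite{Gl}; see also \cite{BMP,Fe}. We adapt this argument, replacing the dimension by an ordinal. The ordinal comes from diagrams of initial exponents, ordered as in \cite{BiMi}.

Order the monomials $\xi^\kappa e_b$ of $\cF$ first by degree and then lexicographically in $(\kappa,b)$. Multiplication by $\xi_i$ preserves this order, and we use the order to identify the monomials with $1,2,3,\dots$. A \emph{diagram} is a set of monomials that is stable under multiplication by $\xi_1,\dots,\xi_n$. Write $\Delta\prec\Delta'$ if the first monomial that lies in exactly one of $\Delta$, $\Delta'$ lies in $\Delta$. This is a total order, and $\Delta\supsetneq\Delta'$ implies $\Delta\prec\Delta'$.

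By Dickson's lemma every diagram is finitely generated. So there are only countably many diagrams, and for each diagram $\Delta$ there is $j(\Delta)\in\N$ such that
\begin{equation}\label{eq:finite}
\Delta'\cap[1,j(\Delta)]=\Delta\cap[1,j(\Delta)]\quad\Longrightarrow\quad\Delta'\supseteq\Delta\quad\Longrightarrow\quad\Delta'\preceq\Delta .
\end{equation}
It follows that $\prec$ is a well-order. Indeed, if $\Delta_1\succ\Delta_2\succ\cdots$, then the indicator functions increase lexicographically. They therefore converge pointwise to the indicator function of a diagram $\Delta$ with $\Delta\prec\Delta_i$ for all $i$, which contradicts \eqref{eq:finite}. Let $\theta$ be the order type of $\prec$, a countable ordinal.

For a coset $A=P+I$, let $\Delta(A)$ be the diagram formed by the lowest monomials of the non-zero elements of $I$. Let $\rk A<\theta$ be its position in the well-order. By Gaussian elimination,
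\[
d_j(A):=\#\big(\Delta(A)\cap[1,j]\big)
\]
is the dimension of the projection of $A$ to the first $j$ coefficients.

\begin{lemma}\label{lem:rank}
\begin{enumerate}[(a)]
\item If $A\subseteq B$ are cosets, then $\rk A\ge\rk B$, with equality only if $A=B$.
\item If $\cH'(x)\ne\emptyset$, then $\cH(y)\ne\emptyset$ and $\rk\cH(y)\le\rk\cH'(x)$ for all $y$ near $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Delta(A)\subseteq\Delta(B)$. If the diagrams are equal, then $\pi_kA\subseteq\pi_kB$ have the same dimension for every $k$, and $A=B$ by (F1).

(b) By \eqref{eq:test} with $r=1$, the fibres $\cH(y)$ are non-empty near $x$. Moreover, any finite set of coefficients of an element of $\cH'(x)$ is approximated by those of elements of $\cH(y)$ as $y\to x$. Put $\Delta=\Delta(\cH'(x))$. Since affine independence is an open condition, for $y$ near $x$ we have
\[
d_j(\cH(y))\ge d_j(\cH'(x))\qquad\text{for all }j\le j(\Delta).
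\]
So either $\Delta(\cH(y))$ agrees with $\Delta$ on $[1,j(\Delta)]$, or the first discrepancy lies in $\Delta(\cH(y))$. In both cases $\Delta(\cH(y))\preceq\Delta$.
\end{proof}

Below, $2\tau$ is the ordinal product $2\cdot\tau$, so that $2(\tau+1)=2\tau+2$.

\begin{proposition}\label{prop:stop}
With $\vartheta:=2\theta$, we have $\cH_\tau=\cH_\vartheta$ for all $\tau\ge\vartheta$.
\end{proposition}

\begin{proof}
We prove the following claim by transfinite induction on $\tau$: \emph{if $\cH_{2\tau+2}(x)$ is non-empty and has rank at most $\tau$, then $\cH_{\tau'}(x)=\cH_{2\tau+2}(x)$ for all $\tau'\ge2\tau+2$.}

By Lemma \ref{lem:rank}, all $y$ in a neighbourhood $U$ of $x$ satisfy
\[
\eta:=\rk\cH_{2\tau}(y)\le\rk\cH_{2\tau+1}(y)\le\tau .
\]
If $\eta=\tau$, then $\cH_{2\tau}(y)=\cH_{2\tau+1}(y)$ by Lemma \ref{lem:rank}(a). If $\eta<\tau$, then $2\eta+2\le2\tau$, so $\cH_{2\eta+2}(y)$ has rank at most $\eta$. The induction hypothesis then gives the same equality. Thus $\cH_{2\tau}=\cH_{2\tau+1}$ on $U$, and (F2) proves the claim.

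Now suppose that $\cH_\vartheta(x)$ is non-empty, of rank $\tau<\theta$. Then $2\tau+2\le\vartheta$, so $\cH_{2\tau+2}(x)$ has rank at most $\tau$ and the claim applies. Empty fibres remain empty.
\end{proof}

\subsection{Construction of smooth sections \& Proof of Theorem \ref{thm:bundle}}

We have seen that the Taylor series of local sections lie in $\cH_\vartheta$, and that $\cH_\vartheta'=\cH_\vartheta\subseteq\cH_0$. The following proposition therefore completes the proof of Theorem \ref{thm:bundle}.

\begin{proposition}\label{prop:section}
Let $\cH$ be a bundle with $\cH'=\cH$, and let $P\in\cH(x_0)$. Then $\cH$ has a section $F$ near $x_0$ with $J_{x_0}F=P$.
\end{proposition}

\begin{proof}
The fibres are non-empty on a closed cube $Q\subset\Omega$ centred at $x_0$. Let $U$ be its interior.

If one fibre is replaced by a single one of its elements, then all remaining elements still pass the tests. Indeed, the tests at that point only draw on the other fibres, and the tests elsewhere avoid that point once $\delta$ is small. We may thus assume that $\cH(x_0)=\{P\}$. For $k\ge1$ put
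\[
\cS_k:=\{F\in C^k(U,\R^D): J^k_xF\in\pi_k\cH(x)\text{ for all }x\in U\}.
\]
This set is closed in $C^k(U,\R^D)$, and $\cS_{k+1}\subseteq\cS_k$. Apply Theorem \ref{thm:FL}(b) to $\pi_k\cH$, after replacing the fibre at $x$ by any one of its elements. This gives
\begin{equation}\label{eq:onto}
J^k_x\cS_k=\pi_k\cH(x)\qquad\text{for all }x\in U\text{ and }k\geq1.
\end{equation}

We claim that $\cS_{k+1}$ is dense in $\cS_k$ for the $C^k$ topology. Fix $F_0\in\cS_{k+1}$. The set $\cS_{k+1}-F_0$ is a module over $C^\infty(U)$, so its closure $\mathcal N$ in $C^k(U,\R^D)$ is a module over $C^k(U)$. Let $F\in\cS_k$ and $x\in U$. By \eqref{eq:onto} for $k+1$,
\[
J_x^kF\in\pi_k\cH(x)=\pi_k\big(J_x^{k+1}\cS_{k+1}\big)=J^k_x\cS_{k+1}.
\]
Hence $F-F_0\in\mathcal N$ by Theorem \ref{thm:Whitney}, which proves the claim.

We conclude by the Mittag-Leffler procedure. Let $(Q_k)$ be an exhaustion of $U$ by closed cubes. Starting from any $F_1\in\cS_1$, choose $F_{k+1}\in\cS_{k+1}$ with $\|F_{k+1}-F_k\|_{C^k(Q_k)}\le2^{-k}$. For each $j$, the sequence $(F_k)_{k\ge j}$ lies in $\cS_j$ and converges in $C^j(U,\R^D)$. The limit $F$ is therefore smooth and belongs to every $\cS_j$. By (F1) it is a section, and $J_{x_0}F=P$.
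\end{proof}

\section{Explicit criteria}\label{sec:explicit}

The proofs of Theorems \ref{thm:MB} and \ref{thm:pointwise} do not use Theorem \ref{thm:FL}. We begin with an algebraic identity, which is modelled on the tensor formula in \cite[Lemma 4.1]{BM}. Let $\mathfrak a$ be the ideal generated by $Y_1,\dots,Y_n$ in the ring of smooth germs at a critical point $m$.

\begin{lemma}\label{lem:square}
If all components of $R$ lie in $\mathfrak a^2$, then $R=SY$ for a smooth symmetric germ $S$ with $S(m)=0$.
\end{lemma}

\begin{proof}
By linearity we may take $R=Y_aY_b\,v$ with $v$ a smooth vector. Write $v\odot w=\frac12(v\otimes w+w\otimes v)$, and put
\[
S=Y_b\,(v\odot e_a)+Y_a\,(v\odot e_b)-(v\cdot Y)\,(e_a\odot e_b).
\]
In $SY$ the multiples of $e_a$ and $e_b$ cancel, leaving $Y_aY_b\,v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MB}]
Equation \eqref{eq:main} keeps its form if $Y$ is expressed in any local frame and $X$ in the dual frame. Fix $m\in\sfN_Y$, and let $r$ be the rank of $\nabla Y|_m$. Choose a frame in which $\mathrm dY_1,\dots,\mathrm dY_r$ are independent at $m$ and the other $\mathrm dY_a$ vanish at $m$. Take coordinates $x=(y,z)$ centred at $m$ with $y=(Y_1,\dots,Y_r)$. By Hadamard's lemma, the other components have the form $w(z)+C(x)y$. After a further change of frame,
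\[
Y=(y,w(z)),\qquad w(0)=0,\quad \mathrm dw(0)=0 .
\]
Thus $Y$ is of Morse--Bott type if and only if, for every $m\in\sfN_Y$, the function $w$ vanishes near $0$.

$(1)\Rightarrow(2)$. Here $Y=(y,0)$. By $(ii)$ and Taylor's formula, $X=A(z)y+R$ with the components of $R$ in $\mathfrak a^2$. By $(iii)$ at $(0,z)$, the upper $r\times r$ block $A_1(z)$ of $A(z)$ is symmetric and positive definite. Let $G_0(z)$ be the matrix \eqref{eq:block}, with $c$ so large that $G_0(0)>0$. Then $X-G_0Y=R$, and Lemma \ref{lem:square} gives a smooth solution $G_0+S$ that is positive definite near $m$.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Suppose that, for some $m$, there are $z_j\to0$ with $w(z_j)\ne0$. Choose a smooth symmetric tensor $G$ on $M$ that is positive definite on $M\setminus\{m\}$ and equals $\operatorname{diag}(\Id_r,|x|^2\Id_{n-r})$ near $m$. Put $X=GY$. Then $(i)$ and $(ii)$ hold, and $(iii)$ holds at the critical points other than $m$. It also holds at $m$, with $\bar g=\Id$, because $\mathrm dw(0)=0$. But $|X|/|Y|=|z_j|^2\to0$ at the points $(0,z_j)$, which rules out a continuous compatible metric.
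\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
In both parts the condition is clearly necessary. For sufficiency we need a smooth positive definite solution near a given critical point, which we place at the origin.

(a) Let $\Omega$ be a chart in which $Y$ is analytic, and put $\mathcal N=\{SY: S\text{ smooth and symmetric on }\Omega\}$. We use Malgrange's theorem that a submodule of $C^\infty(\Omega,\R^n)$ generated by finitely many real analytic maps is closed; see \cite[Chapter VI]{Ma} and \cite[Chapter VI]{To}. So $\mathcal N$ is closed. All fibres of $\cH_0$ are non-empty, by the hypothesis and Lemma \ref{lem:noncrit}. Hence $X\in\mathcal N$ by Theorem \ref{thm:Whitney}.

It remains to achieve positivity. By Borel's lemma there is a smooth symmetric $G_0$ whose Taylor series at $0$ is a positive element of $\cH_0(0)$. Then $R=X-G_0Y$ lies in $\mathcal N$ and is flat at $0$. Let $\chi\in C_c^\infty(\R^n)$ equal $1$ near $0$. The functions $R_\eps=\chi(\cdot/\eps)R$ lie in $\mathcal N$, and they tend to $0$ in $C^\infty$ as $\eps\to0$ because $R$ is flat. The map $S\mapsto SY$ is a continuous surjection onto the Fr\'echet space $\mathcal N$, hence open. For small $\eps$ we can therefore write $R_\eps=SY$ with $S(0)$ so small that $G_0(0)+S(0)>0$. Near $0$, the matrix $G_0+S$ is a positive definite solution.

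(b) Let $\mathfrak m$ be the maximal ideal of smooth germs at $0$, and put $\mu=\mu(0)$. The ideals $\mathfrak a+\mathfrak m^j$ decrease and have codimension at most $\mu$. So $\mathfrak m^j\subseteq\mathfrak a+\mathfrak m^{j+1}$ for some $j\le\mu$, and Nakayama's lemma gives $\mathfrak m^\mu\subseteq\mathfrak a$. The components of $X-GY$ thus lie in $\mathfrak m^{2\mu}\subseteq\mathfrak a^2$, and Lemma \ref{lem:square} applies.

To see that the exponent is sharp, consider on $\{(s,t):|s|<1\}$ the fields
\[
Y=(s^\mu,t)=\mathrm d\Big(\frac{s^{\mu+1}}{\mu+1}+\frac{t^2}2\Big),\qquad X=(s^\mu,\ t+s^{2\mu-1}).
\]
The origin has multiplicity $\mu$, condition $(i)$ holds, and $X-Y=O(|x|^{2\mu-1})$. A smooth solution $G=\Id+\left[\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right]$ would satisfy
\[
as^\mu+bt=0,\qquad bs^\mu+ct=s^{2\mu-1}.
\]
The second equation gives $b(s,0)=s^{\mu-1}$, while the first gives $b(s,0)=-s^\mu\partial_ta(s,0)$. This is a contradiction.
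\end{proof}

\section{Construction of fields that require many refinements}\label{sec:example}

We now prove Theorem \ref{thm:example}. We use coordinates $(s,t)$ on $\R^2$ and write $E=e_2\otimes e_2$. The idea is to force $G^{22}-1$ to vanish at the leaves of a tree of points. For a smooth function, the order of vanishing doubles from each generation to the previous one. The refinement does not detect these doublings faster than one at a time.

\smallskip
\emph{Step 1: The tree.}
A \emph{node} is a sequence $\nu=(i_1,\dots,i_d)$ of positive integers of length $0\le d\le \ell+1$. It is a \emph{leaf} if $d=\ell+1$, and \emph{inner} otherwise. The children of an inner node $\nu$ are the nodes $\nu i$, $i\geq1$. Put
\[
|\nu|=i_1+\dots+i_d,\qquad r_\nu=10^{-|\nu|},\qquad j_\nu=|\nu|+1 .
\]
Let $c_i=0$ for even $i$ and $c_i=1$ for odd $i$. Starting from $s_\emptyset=0$ and $\phi_\emptyset=0$, define
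\[
q_\nu(s)=(s-s_\nu)^{j_\nu},\qquad s_{\nu i}=s_\nu+r_{\nu i},\qquad \phi_{\nu i}=\phi_\nu+c_iq_\nu,\qquad z_\nu=(s_\nu,\phi_\nu(s_\nu)).
\]
So the points $z_{\nu i}$ converge to $z_\nu$, and they lie alternately on the graphs of $\phi_\nu+q_\nu$ and $\phi_\nu$. Note that $\sum_\nu r_\nu<\infty$.

Let $K_\nu\subset\widetilde K_\nu$ be the closed intervals around $s_\nu$ of radii $r_\nu/8$ and $r_\nu/4$. The intervals $\widetilde K_{\nu i}$, $i\geq1$, are disjoint and lie in $K_\nu\cap(s_\nu,\infty)$. For a leaf $\nu$, let $B_\nu\subset\widetilde B_\nu$ be the open discs around $z_\nu$ of radii $r_\nu/10$ and $r_\nu/8$. The discs $\widetilde B_\nu$ have disjoint closures in $\{s>0\}$. They accumulate only at the \emph{inner points} $z_\lambda$, $\lambda$ inner, and these lie outside all the closures.

\smallskip
\emph{Step 2: The fields.}
For inner $\lambda$ and $p\in\N$ put
\[
P_{\lambda,p}=\big[(t-\phi_\lambda)(t-\phi_\lambda-q_\lambda)\big]^p,\qquad P=P_{\emptyset,2^\ell}=[t(t-s)]^{2^\ell}\ge0 .
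\]
Choose smooth functions $b,b_\nu\ge0$ with $\{b>0\}=\{s<0\}$ and $\{b_\nu>0\}=B_\nu$. Define
\[
Y=b\,e_2+\sum_{\nu\text{ leaf}}b_\nu\,(t-\phi_\nu(s),\ \eps_\nu),\qquad X=Y+bP\,e_2 .
\]
The numbers $\eps_\nu\in(0,1]$ will be fixed in Step 4. We take the $b_\nu$ so small that the sum converges in $C^\infty$ for every such choice. Both fields are then flat at the inner points.

The matrix $\Id$ solves \eqref{eq:main} on $\{s>0\}$, and $\Id+PE$ solves it near each point of $\{s\le0\}\setminus\{0\}$. Both are positive definite, so (b) and (c) need only be checked at the origin.

\smallskip
\emph{Step 3: There is no smooth solution.}
Suppose that $G$ is one, and put $u=G^{22}-1$. On $B_\nu$ the matrix $G-\Id$ annihilates $(t-\phi_\nu,\eps_\nu)$. Hence $u=\eps_\nu^{-2}(t-\phi_\nu)^2(G^{11}-1)$ there, and $u$ vanishes to order at least $2$ at $z_\nu$.

Suppose that $u$ vanishes to order at least $N$ at all points $z_{\lambda i}$, $i\geq1$, and let $\gamma\in\{\phi_\lambda,\phi_\lambda+q_\lambda\}$. For $a<N$, the zeroes of $s\mapsto\partial_t^au(s,\gamma(s))$ accumulate at $s_\lambda$, so this function is flat at $s_\lambda$. Thus $J_{z_\lambda}u$ is divisible by $(t-\gamma)^N$. The two series $t-\gamma$ are non-associate primes in a factorial ring, so $u$ vanishes to order at least $2N$ at $z_\lambda$.

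By induction, $u$ vanishes to order at least $2^{\ell+2}$ at the origin. But $u=P$ on $\{s<0\}$, and $P$ has order $2^{\ell+1}$. This proves (a).

\smallskip
\emph{Step 4: Solutions of class $C^k$.}
Fix $\chi\in C_c^\infty((-\frac14,\frac14))$ equal to $1$ near $[-\frac18,\frac18]$. For inner $\nu$ and $\lambda$ define
\[
\psi_{\nu i}(s)=c_i\,\chi\Big(\frac{s-s_{\nu i}}{r_{\nu i}}\Big)q_\nu(s),\qquad \Phi_\lambda=\phi_\lambda+\sum_{\nu}\sum_{i\ge1}\psi_{\nu i},
\]
where $\nu$ runs over the inner proper descendants of $\lambda$. If $j_\nu>k$, then
\[
\|\psi_{\nu i}\|_{C^k}\le C_k\,j_\nu^k\,(2r_{\nu i})^{j_\nu-k}\le C_k'\,r_{\nu i}.
\]
Given $k$, let $V\subset K_\lambda$ be an open interval around $s_\lambda$ that meets $\widetilde K_{\lambda i}$ only for $i\ge k$. Every proper descendant $\nu$ of $\lambda$ with $\widetilde K_\nu\cap V\neq\emptyset$ has $j_\nu>k$, so the series for $\Phi_\lambda$ converges in $C^k(V)$. From the supports of its terms we read off the following:
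\begin{itemize}
\item $\Phi_\lambda$ and $\phi_\lambda$ have the same $k$-jet at $s_\lambda$, and they agree to the left of $s_\lambda$.
\item Let $\nu$ equal $\lambda i$ or descend from it. If $s_\nu\in V$, then $\Phi_\lambda+c_iq_\lambda$ and $\phi_\nu$ have the same $k$-jet at $s_\nu$. If $\nu$ is a leaf, they agree on $K_\nu$.
\end{itemize}
For $p\in\{2,4,\dots,2^\ell\}$ put
\[
u_{\lambda,p}=\big[(t-\Phi_\lambda)(t-\Phi_\lambda-q_\lambda)\big]^p .
\]
If $\nu$ is a leaf descending from $\lambda$, then $u_{\lambda,p}=(t-\phi_\nu)^2w_\nu$ on $\widetilde B_\nu$, with a polynomial $w_\nu$ that depends on $\lambda$ and $p$. Choose $\eta_\nu\in C_c^\infty(\widetilde B_\nu)$ equal to $1$ on $B_\nu$. Summing over these leaves, set
\[
G_{\lambda,p}=\Id+u_{\lambda,p}E+\sum_\nu\eta_\nu w_\nu\begin{bmatrix}\eps_\nu^2&-\eps_\nu(t-\phi_\nu)\\-\eps_\nu(t-\phi_\nu)&0\end{bmatrix}.
\]
Each leaf occurs for only finitely many pairs $(\lambda,p)$. We can therefore fix $\eps_\nu$ so small that its term always has $C^{|\nu|}$ norm at most $r_\nu$. The sum is then smooth, and it is flat at all inner points.

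On $B_\nu$ we have $G_{\lambda,p}-\Id=w_\nu\,v\otimes v$ with $v=(-\eps_\nu,t-\phi_\nu)$, and $v\cdot Y=0$. On $\{s<0\}$ we have $G_{\emptyset,2^\ell}=\Id+PE$. Hence $G_{\lambda,p}$ is a $C^k$ solution on $V\times\R$ whenever $\lambda\ne\emptyset$ or $p=2^\ell$. Since $G_{\emptyset,2^\ell}(0)=\Id$, this proves (b).

\smallskip
\emph{Step 5: The refinements.}
We identify polynomials with their Taylor series, and show by induction on $a=0,\dots,\ell$ that
\begin{equation}\label{eq:survive}
\Id+PE\in\cH_a(0)\qquad\text{and}\qquad \Id+P_{\lambda,2^a}E\in\cH_a(z_\lambda)\quad\text{for inner }\lambda\ne\emptyset .
\end{equation}
For $a=0$ this holds because $X$ and $Y$ are flat at the inner points.

Let $a\ge1$, and put $p=2^a$ if $\lambda\ne\emptyset$ and $p=2^\ell$ if $\lambda=\emptyset$. For inner $\nu\ne\emptyset$, the matrix $\Id$ is a smooth solution near $z_\nu$, so $\cH_{a-1}(z_\nu)-\Id$ is a submodule. By the induction hypothesis it contains all multiples of $P_{\nu,2^{a-1}}E$. In particular $\Id+P_{\lambda,p}E\in\cH_{a-1}(z_\lambda)$; for $\lambda=\emptyset$ this is the induction hypothesis itself.

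We apply (F3) to $G_{\lambda,p}$, whose $k$-jet at $z_\lambda$ is that of $\Id+P_{\lambda,p}E$. We must check that $J^k_yG_{\lambda,p}\in\pi_k\cH_{a-1}(y)$ for $y\ne z_\lambda$ in $V\times\R$.

Suppose first that $y=z_\nu$ is an inner point. Then $\nu$ descends from $\lambda$, and the $k$-jet of $u_{\lambda,p}$ at $y$ is a multiple of that of $(t-\phi_\nu)^{2^a}$. As $j_\nu>k$, the latter equals the $k$-jet of $P_{\nu,2^{a-1}}$. This settles the case of inner points.

At every other point $y$, the $k$-jet of $G_{\lambda,p}$ is that of a smooth local solution. If $y\in\overline{B_\nu}$, then $G_{\lambda,p}$ is itself smooth near $y$. If $y\in\{s\le0\}$, take $\Id+PE$. In the remaining case $X=Y=0$ near $y$, so every symmetric matrix function is a solution there.

This proves \eqref{eq:survive}, and with it (c). \qed

\section{Application to quantum Markov semigroups}\label{sec:QMS}

We derive Theorem \ref{thm:QMS} from Corollary \ref{cor:gradient}, following the strategy used in \cite[Section 6]{BM} for the ergodic case. The tangent space of $\Dens_+$ is $T=\{A=A^*:\Tr A=0\}$, and $X(\rho)=-\cL^\dagger\rho$.

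Since the semigroup is bounded, $\cE$ is the projection onto $\ker\cL^\dagger$ along $\ran\cL^\dagger$. It is positive and trace-preserving. It maps $\Dens_+$ to itself, because $\rho\ge c\sigma$ implies $\cE\rho\ge c\sigma$ for stationary $\sigma$. For stationary $\sigma\in\Dens_+$, put
\[
\Gamma_sB=\sigma^{1-s}B\sigma^s,\qquad \cM_\sigma=\int_0^1\Gamma_s\,\mathrm ds,\qquad\ip{A,B}_\sigma=\Tr[A^*\cM_\sigma^{-1}B].
\]
The operator $\cM_\sigma^{-1}$ is the derivative of the logarithm at $\sigma$. The \textsc{bkm} condition at $\sigma$ reads $\cM_\sigma\cL=\cL^\dagger\cM_\sigma$, which says that $\cL^\dagger$ is selfadjoint for $\ip{\cdot,\cdot}_\sigma$. We use Spohn's theorem \cite{Sp} that the entropy production
\[
I_\sigma(\rho)=-\Tr[(\log\rho-\log\sigma)\cL^\dagger\rho]
\]
is non-negative and convex on $\Dens_+$. The next lemma is standard; we include its short proof.

\begin{lemma}\label{lem:log}
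If $\sigma,\sigma'\in\Dens_+$ are stationary, then $\log\sigma'-\log\sigma\in\ker\cL$. Moreover, $\cE$ is an orthogonal projection for $\ip{\cdot,\cdot}_\sigma$.
\end{lemma}

\begin{proof}
The function $I_\sigma$ attains its minimum at $\sigma'$. Differentiating there gives
\[
\Tr[(\log\sigma'-\log\sigma)\cL^\dagger A]=0
\]
for $A\in T$. The same holds for $A=\sigma'$, and the first claim follows. Differentiating it in $\sigma'$ at $\sigma$ gives $\cM_\sigma^{-1}B\in\ker\cL$ for $B\in T\cap\ker\cL^\dagger$. This also holds for $B=\sigma$, since $\cM_\sigma^{-1}\sigma$ is the unit of $\cA$. Hence $\ker\cL^\dagger$ is orthogonal to $\ran\cL^\dagger$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QMS}]
Since $\rho-\cE\rho\in\ran\cL^\dagger$ annihilates $\ker\cL$, Lemma \ref{lem:log} gives $f(\rho)=H_\sigma(\rho)-H_\sigma(\cE\rho)$ for every stationary $\sigma\in\Dens_+$. Using the lemma once more, we find
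\[
\mathrm df|_\rho(A)=\Tr[(\log\rho-\log\cE\rho)A].
\]
So the critical points of $f$ are exactly the stationary states, and $(ii)$ holds. The Hessian at such a state $\sigma$ is $h(A,B)=\ip{A-\cE A,B-\cE B}_\sigma$. Its kernel is $T\cap\ker\cL^\dagger$, so $\mathrm df$ is of Morse--Bott type. Moreover,
\[
h(\Lambda A,B)=-\ip{\cL^\dagger A,B}_\sigma\qquad(A,B\in T).
\]
We have $\cL^\dagger\sigma=0$, and $\sigma$ is orthogonal to $\ran\cL^\dagger$. Hence this form is symmetric on $T$ if and only if $\cL^\dagger$ is selfadjoint for $\ip{\cdot,\cdot}_\sigma$ on all of $\cA$. By Corollary \ref{cor:gradient}, \textsc{bkm}-detailed balance is necessary.

Conversely, assume that it holds at every stationary $\sigma\in\Dens_+$. For $A\in T$,
\begin{equation}\label{eq:I}
0\le I_\sigma(\sigma+\eps A)=-\eps^2\ip{\cL^\dagger A,A}_\sigma+O(\eps^3).
\end{equation}
On $W=T\cap\ran\cL^\dagger$ the operator $-\cL^\dagger$ is thus symmetric, non-negative and invertible, hence positive definite. So $h(\Lambda\cdot,\cdot)$ is a scalar product on $T/\ker h\cong W$.

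If $\rho$ is not stationary, take $\sigma=\cE\rho$ and $A=\rho-\sigma\in W\setminus\{0\}$. By \eqref{eq:I} we have $I_\sigma(\sigma+\eps A)>0$ for small $\eps>0$. Since $I_\sigma$ is convex and vanishes at $\sigma$, it follows that $\mathrm df|_\rho(X)=I_\sigma(\rho)>0$. This is $(i)$, and Corollary \ref{cor:gradient} provides the metric.

Finally, let $\cL$ be ergodic with stationary state $\sigma$. The stationary states of $\mathrm{id}\otimes\cL$ are the products $\omega\otimes\sigma$. Let $\omega$ have eigenvalues $p_1,p_2>0$, and let $e_{ab}$ be the matrix units in an eigenbasis. Then
\[
\cM_{\omega\otimes\sigma}(e_{ab}\otimes B)=e_{ab}\otimes\int_0^1p_a^{1-s}p_b^s\,\Gamma_sB\,\mathrm ds .
\]
So the \textsc{bkm} condition holds for all $\omega$ if and only if $\int_0^1x^s(\Gamma_s\cL-\cL^\dagger\Gamma_s)\,\mathrm ds=0$ for all $x>0$. By injectivity of the Laplace transform, this means that $\Gamma_s\cL=\cL^\dagger\Gamma_s$ for all $s\in[0,1]$. The case $s=1$ is \textsc{gns}-detailed balance, and it implies the identity for all other $s$ by \cite[Theorem 2.9]{CM17}.
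\end{proof}

\end{document}
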